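# Smoothness without independence: the exact reach of the extension theorem and tight bounds for correlated types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Syrgkanis and, independently, Roughgarden proved that a $(\lambda,\mu)$-smooth game has Bayes–Nash price of anarchy at most $(1+\mu)/\lambda$ when types are independent. We characterize all priors for which Syrgkanis's theorem holds; they include every two-player prior. We then prove an extension theorem for arbitrary priors, for games that are smooth resource by resource. Its bound is $(1+2\mu+\sqrt{\mu\rho})/\lambda$, where $\rho\in[1,n]$ is a spectral measure of pairwise correlation, and the square root is optimal. Finally, we show that simultaneous first- and second-price auctions with $m$ items and XOS bidders have worst-case price of anarchy $\Theta(\min\{\rho,m\}^{1/3})$. Under unrestricted correlation this is $\Theta(\min\{n,m\}^{1/3})$.

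## 1. Background and results

### 1.1 Setting

There are $n\ge2$ players. The type profile $t$ is drawn from a prior $D$ on a finite set $T=\prod_iT_i$, and each individual type has positive probability. Write $D_i$ for the marginal of $t_i$, and $D_{-i}^{\tau}$ for the law of $t_{-i}$ given $t_i=\tau$.

Player $i$ has utility $u_i(t_i;a)$ at action profile $a$. Welfare is $\mathrm{SW}(t;a)=\sum_i u_i(t_i;a)$, plus the seller's revenue in an auction. Put $\mathrm{OPT}(t)=\max_a\mathrm{SW}(t;a)$.

Given an equilibrium, $\mathrm{SW}$, $\mathrm{OPT}$ and $U$ denote the expected welfare, the expected optimum and the players' expected total utility. The price of anarchy (PoA) is at most $c$ if $\mathrm{OPT}\le c\cdot\mathrm{SW}$ in every equilibrium.

Bayes–Nash equilibria (BNE) may be mixed. A **coarse equilibrium** is a joint law of $(t,a)$, with $t\sim D$, such that no player gains in expectation by switching to a randomized rule that depends only on her own type. These are the strategic-form coarse Bayesian solutions of [F25]. They include all BNE, and they allow a mediator who sees all types.

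A game is **$(\lambda,\mu)$-smooth** if for each $w\in T$ there are possibly randomized actions $a_i^*(w)$ such that, for all $a$,
$$\sum_i u_i(w_i;a_i^*(w),a_{-i})\ \ge\ \lambda\,\mathrm{OPT}(w)-\mu\,\mathrm{SW}(w;a).\tag{1}$$
It is **strongly smooth** if $\sum_i u_i(w_i;a_i',a_{-i})\ge\lambda\,\mathrm{SW}(w;a')-\mu\,\mathrm{SW}(w;a)$ for all $w,a,a'$. Strong smoothness is the basic definition in [S12], and it implies (1).

### 1.2 Best previous results

**Independent types.** The main theorem of Syrgkanis [S12] says that smooth games with a product prior have Bayes–Nash PoA at most $(1+\mu)/\lambda$. Roughgarden [R12] independently proved a closely related theorem. Later versions cover mechanisms [ST13], no-regret outcomes [HST15] and certain communication equilibria [F23]. All of them assume independence. For simultaneous first-price auctions with XOS bidders the bound is $e/(e-1)$ [S12], and it is tight [CKST16].

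**Correlated types.** Syrgkanis asked whether independence can be relaxed. Roughgarden observed that no extension theorem holds for all priors. Arbitrary correlation is harmless when each deviation depends only on the deviator's own type, as in a single-item auction [RST17], but item bidding lacks this property. Recent bounds for nearly independent values [T+26] concern a single item. For valid utility games, Fujii [F25] showed that the worst-case PoA over all priors is $\Theta(\sqrt n)$.

For simultaneous auctions with correlated values, the best published bounds I know are these.

- For first price, the PoA is at most $4mn+2$, for general valuations [HKMN11]. For XOS valuations, $O(\min\{n,m\})$ is easy.
- For second price, the PoA is $\Omega(n^{1/4})$ under strong no-overbidding [BR11] and $\Omega(n^{1/6})$ under weak no-overbidding [FFGL13].

### 1.3 New results

Call $D$ **coherent** if there is a joint law of two profiles $(w,t)\in T\times T$, with $w\sim D$, such that for each $i$:

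- **(C1)** given $w$, the law of $t_{-i}$ is $D_{-i}^{w_i}$;
- **(C2)** given $(w_i,t_i)$, the law of $t_{-i}$ is $D_{-i}^{w_i}$.

The second profile $t$ need not have law $D$.

**Theorem 1 (exact reach of the extension theorem).** Fix $\mu>0$ and $0<\lambda<1+\mu$. The following are equivalent.

- (a) $D$ is coherent.
- (b) Every $(\lambda,\mu)$-smooth game with prior $D$ has Bayes–Nash PoA at most $(1+\mu)/\lambda$.
- (c) The same bound holds for the pure BNE of every finite, strongly $(\lambda,\mu)$-smooth game with prior $D$ and positive utilities.

For $\mu=0$ the equivalence holds with (C2) deleted. All product priors and all two-player priors are coherent.

Theorem 1 thus strictly extends the main theorem of [S12] on finite type spaces, and its hypothesis on the prior cannot be weakened.

With three or more players, coherence is restrictive, and smoothness alone gives no bound even under pairwise independence (Section 2.3). To handle all priors, we use a property that standard smoothness proofs often establish before summing over players and resources.

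**Definition.** A game, possibly with type-dependent action sets, is **$(\lambda,\mu)$-resource-smooth** if the following measurable data exist:

- a $\sigma$-finite measure space $(J,\nu)$ of resources, with prices $p_j(a)\ge0$;
- for each $w\in T$, randomized actions $a_i^*(w)$ feasible for $w_i$, shares $x_{ij}(w)\ge0$ with $\sum_i x_{ij}(w)\le1$, and values $v_{ij}(w)\ge0$.

They must satisfy $\sum_i\int x_{ij}(w)v_{ij}(w)\,d\nu\ge\mathrm{OPT}(w)$ and, for all $i,w,a$,
$$u_i(w_i;a_i^*(w),a_{-i})\ \ge\ \int x_{ij}(w)\,\big(\lambda v_{ij}(w)-\mu p_j(a)\big)^+\,d\nu(j).\tag{2}$$
Write $P=\mathbb E\int p_j(a)\,d\nu$ for the expected total price in equilibrium. The item auctions and the effort games of [S12] are resource-smooth.

Let $\rho=\rho(D)$ be the least number $\rho\ge1$ such that, for all real functions $f_i$,
$$\operatorname{Var}\Big(\sum_i f_i(t_i)\Big)\le\rho\sum_i\operatorname{Var}f_i(t_i).$$
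This is a variance form of spectral independence [ALO20], imposed only on $D$ and not on its conditionings. If $\gamma_{ik}\in[0,1]$ is the maximal correlation of $t_i$ and $t_k$, expanding the variance gives $\rho\le1+\max_i\sum_{k\ne i}\gamma_{ik}$. Hence:

- $\rho=1$ for pairwise independent types;
- $\rho\le d+1$ if each type is pairwise independent of all but $d$ others;
- $\rho\le n$ always.

**Theorem 2 (extension to every prior).** In a $(\lambda,\mu)$-resource-smooth game, every coarse equilibrium satisfies
$$\lambda\,\mathrm{OPT}\le U+2\mu P+\sqrt{\rho\mu UP}.$$
If $U,P\le\mathrm{SW}$, the PoA is therefore at most $(1+2\mu+\sqrt{\mu\rho})/\lambda$. Effort games have PoA at most $3+\sqrt\rho$. For each integer $k\ge2$, some effort game with $\rho\le k^2$ has Bayes–Nash PoA at least $k/2$.

**Theorem 3 (cube-root law for item bidding).** Consider simultaneous auctions of $m$ items to XOS bidders under any prior. Let $r=\min\{\rho,m\}$.

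- (a) With first prices, every coarse equilibrium has $\mathrm{OPT}\le(4+3r^{1/3})\,\mathrm{SW}$.
- (b) With second prices, every coarse equilibrium without overbidding has $\mathrm{OPT}\le(8+4r^{1/3})\,\mathrm{SW}$.
- (c) For both formats and each integer $q\ge2$, there is an instance with a pure BNE that has no overbidding and satisfies $\mathrm{OPT}\ge(q/4)\,\mathrm{SW}$. It has $q^3+2$ bidders, each unit-demand or additive, and $q^3+q^2-1$ items. Ties are broken by a fixed priority order.
- (d) With first prices and pairwise independent types, every BNE has $\mathrm{OPT}\le2\,\mathrm{SW}$.

The instance in (c) has $\rho,n,m\le2q^3$, and it can be padded with worthless items and bidders who value nothing. So, over instances with $n$ bidders, $m$ items and $\rho(D)\le\rho_0$, the worst-case PoA of both formats is
$$\Theta\big(\min\{\rho_0,n,m\}^{1/3}\big).$$

## 2. Proof of Theorem 1

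### 2.1 Coherence suffices

Let $s$ be a BNE, and let $U_i(\tau)$ be the interim utility of type $\tau$ of player $i$. Draw $(w,t)$ from the coherent law. Then draw the actions $a_k\sim s_k(t_k)$ independently.

By (C1), given $w$, the profile $a_{-i}$ has exactly the law that type $w_i$ faces in equilibrium. Hence
$$\mathbb E[u_i(w_i;a_i^*(w),a_{-i})\mid w]\le U_i(w_i).$$
By (C2), given $(w_i,t_i)$, the profile $a_{-i}$ again has that law, and it is independent of $a_i$. So $a_i$ is also a legitimate deviation, and
$$\mathbb E[u_i(w_i;a)\mid w_i,t_i]\le U_i(w_i).$$
Since $w\sim D$, we have $\sum_i\mathbb E\,U_i(w_i)=\mathrm{SW}$. Taking expectations in (1) gives $\lambda\,\mathrm{OPT}\le(1+\mu)\,\mathrm{SW}$. When $\mu=0$, (C2) is not needed.

This proves (a)⇒(b). The implication (b)⇒(c) is immediate.

### 2.2 Coherence is necessary

Suppose $D$ is not coherent. We construct a game violating (c).

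**Separation.** Let $\mathcal F$ be the linear space of functions
$$F(w,t)=\sum_i f_i(w,t_{-i})+\mu\sum_i g_i(w_i,t_i,t_{-i}),$$
where each $f_i(w,\cdot)$ and each $g_i(w_i,t_i,\cdot)$ has mean zero under $D_{-i}^{w_i}$. A law on $T\times T$ is orthogonal to $\mathcal F$ exactly when it satisfies (C1) and, if $\mu>0$, (C2).

The laws with first marginal $D$ form a compact convex set, which by assumption misses the subspace $\mathcal F^\perp$. By strict separation, some $F\in\mathcal F$ has positive expectation under all these laws. Put $h(w)=\min_tF(w,t)$. Choosing $t$ to be a minimizer for each $w$ shows that
$$\mathbb E_{w\sim D}\,h(w)>0.$$

**The game.** Let $c$ be large. Put $c_2=(1+\mu)c/\lambda$ and $c_1=(c+c_2)/2$. Since $\lambda<1+\mu$, both $c_2-c_1$ and $c_1-c$ tend to infinity with $c$. Below, $O(1)$ denotes a quantity bounded independently of $c$.

Player $i$ either announces a *label* in $T_i$ or makes a *proposal* in $T$. Her utility at type $\tau$ is defined by four cases.

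1. If everyone announces labels, forming the profile $t$, she gets $c+g_i(\tau,t_i,t_{-i})$.
2. If she proposes $w$ and the others announce labels $t_{-i}$, she gets $c+f_i(w,t_{-i})$ when $w_i=\tau$, and $c$ otherwise.
3. If everyone proposes the same $w$, and $w_i=\tau$, she gets $c_2+h(w)/(\lambda n)$.
4. In all other cases she gets $c_1$.

All utilities lie between $c-O(1)$ and $c_2+O(1)$, so they are positive for large $c$.

Fix a type profile $w$, and let $\hat w$ be the action profile in which everyone proposes $w$. Its welfare is $nc_2+h(w)/\lambda$. At any other profile some player is outside case 3, so the welfare is at most $nc_2-(c_2-c_1)+O(1)$. Thus, for large $c$,
$$\mathrm{OPT}(w)=nc_2+h(w)/\lambda .$$

**Strong smoothness.** Put
$$S(a',a)=\sum_i u_i(w_i;a_i',a_{-i})+\mu\,\mathrm{SW}(w;a).$$
We always have $S\ge(1+\mu)nc-O(1)=\lambda nc_2-O(1)$. We need $S(a',a)\ge\lambda\,\mathrm{SW}(w;a')$.

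- If $a'\ne\hat w$, this follows for large $c$ from the welfare bound above.
- If $a'=\hat w$ and $a$ is a label profile $t$, then $S=\lambda nc_2+F(w,t)\ge\lambda nc_2+h(w)=\lambda\,\mathrm{OPT}(w)$.
- If $a'=\hat w$ and some player $k$ proposes in $a$, then any deviator $i\ne k$ is in case 3 or 4. Hence $S\ge\lambda nc_2+(c_1-c)-O(1)\ge\lambda\,\mathrm{OPT}(w)$ for large $c$.

**The equilibrium.** Suppose the other players announce their true types. By the mean-zero conditions, every action gives every type of player $i$ interim utility exactly $c$. So truthful announcement is a pure BNE with $\mathrm{SW}=nc$. But
$$\mathrm{OPT}=\frac{1+\mu}{\lambda}\,nc+\frac{\mathbb E\,h(w)}{\lambda}>\frac{1+\mu}{\lambda}\,\mathrm{SW}.$$
This proves (c)⇒(a).

### 2.3 Which priors are coherent?

**Product priors.** Take $w$ and $t$ to be independent draws from $D$. This recovers the proof in [S12].

**All two-player priors.** Given $w$, draw $t_2\sim D_{-1}^{w_1}$ and $t_1\sim D_{-2}^{w_2}$ independently. Given $(w,t_i)$, the other coordinate has law $D_{-i}^{w_i}$. This gives both (C1) and (C2), and completes the proof of Theorem 1. ∎

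For more players, the picture is as follows.

**Proposition 4.** Let $n\ge3$ and $\Pi=\prod_iD_i$.

- (i) A coherent prior with full support is $(n-1)$-wise independent.
- (ii) An $(n-1)$-wise independent prior with $D\ge(1-1/n)\Pi$ pointwise is coherent.
- (iii) Three-player $(1/3,0)$-smooth games with utilities in $[0,1]$ and pairwise independent types have unbounded Bayes–Nash PoA.

*Proof.* (i) Fix $i\ne k$. By (C1), the conditional law under $D$ of the other $n-2$ types is the same given $t_i=w_i$ as given $t_k=w_k$. All pairs $(w_i,w_k)$ occur, so this law does not depend on $w_i$. Thus, under $D$, each coordinate of $t_{-k}$ is independent of the remaining coordinates of $t_{-k}$.

(ii) Write $D=\Pi\cdot(1+\phi)$. Then $\phi\ge-1/n$, and $\phi$ averages to zero over any one coordinate $i$ under $D_i$. Define
$$\Pr[t\mid w]=\Pi(t)\Big(1+\sum_k\phi(w_k,t_{-k})\Big)\ge0.$$
Summing over $t_i$ removes the terms $k\ne i$ and leaves $D_{-i}^{w_i}(t_{-i})$. So this is a probability law, and (C1) holds. Averaging instead over $w$ given $w_i$ also removes the terms $k\ne i$, because $w_k$ is independent of $w_i$. It leaves $D_i(t_i)D_{-i}^{w_i}(t_{-i})$, which gives (C2).

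(iii) Let $N$ be odd, and let $D$ be uniform on $\{t\in\mathbb Z_N^3:t_1+t_2+t_3=0\}$. Each player either announces a label in $\mathbb Z_N$ or guesses the label of the next player in cyclic order. Utilities are as follows.

- If nobody guesses, everyone gets $1/N$.
- A player gets $1$ whenever another player guesses.
- A sole guesser $i$ of type $\tau$, facing labels $t_{-i}$, gets $1$ if her guess is right or if $\tau+\sum_{k\ne i}t_k\ne0$. Otherwise she gets $0$.

The optimum is always $3$. For each $w$, the three equations $w_i+\sum_{k\ne i}t_k=0$ have a unique solution $t^\circ$, since their determinant is $2$. Let $a_i^*(w)$ be the guess $t^\circ_{i+1}$.

The deviation utilities sum to at least $1$ in each possible case: $a$ contains a guess, $a=t^\circ$, or $a$ is another label profile. So the game is $(1/3,0)$-smooth. Against truthful labels, every action yields $1/N$ in expectation. This is a BNE with welfare $3/N$, so the PoA is at least $N$. ∎

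Part (iii) shows that Theorem 2 would be false with (1) in place of resource-smoothness.

## 3. Proof of Theorem 2

Correlation enters only through the following lemma.

**Lemma 5.** Let $H_1,\dots,H_n\ge0$ be bounded random variables whose sum $H$ has $\mathbb EH\le1$. Suppose that either

- each $H_i$ is a function of $t_i$, and $r=\rho$; or
- at most $r$ of the $H_i$ are nonzero at any outcome.

Then every event $B$ satisfies
$$\mathbb EH\le\mathbb E[H\mathbf 1_{B^c}]+\Pr[B]+\Big(r\Pr[B]\sum_i\mathbb EH_i^2\Big)^{1/2}.$$

*Proof.* We have $\operatorname{Var}H\le r\sum_i\mathbb EH_i^2$, by the definition of $\rho$ in the first case and by Cauchy–Schwarz in the second. Also,
$$\mathbb E[H\mathbf 1_B]=\mathbb EH\cdot\Pr[B]+\operatorname{Cov}(H,\mathbf 1_B)\le\Pr[B]+\sqrt{\Pr[B]\operatorname{Var}H}.\qquad∎$$

### 3.1 The general bound

Let $(t,a)$ be a coarse equilibrium. For a resource $j$ and a level $z>0$, define
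$$O_i=x_{ij}(t)\,\mathbf 1\{\lambda v_{ij}(t)>z\},\qquad B=\{\mu p_j(a)>z\},$$
$$Y_i=\mathbb E[O_i\mid t_i],\qquad W=\sum_i\mathbb E[Y_i\mathbf 1_{B^c}].$$
Note that $\sum_iO_i\le1$. Write $\iint$ for integration against $d\nu(j)\,dz$. Then
$$\iint\mathbb E\sum_iO_i\ge\lambda\,\mathrm{OPT},\qquad\iint\Pr[B]=\mu P.\tag{3}$$

We use the conditional form of the sampling deviation of [CKS08, R12, S12]. Player $i$ draws a fresh $w\sim D$ conditioned on $w_i=t_i$ and plays $a_i^*(w)$. Given $t_i$, this sample is independent of $a$. Combining (2), the identity
$$(\lambda v-\mu p)^+=\int_0^\infty\mathbf 1\{\mu p\le z<\lambda v\}\,dz,$$
and the equilibrium condition gives
$$\iint W\le U.\tag{4}$$

Now put $Z_i=\mathbb E[O_i\mathbf 1_{B^c}\mid t_i]$, so that $Z_i\le Y_i$. The key observation is that the deviation payoff also controls second moments:
$$\sum_i\mathbb EZ_i^2=\sum_i\mathbb E[Z_iO_i\mathbf 1_{B^c}]\le\sum_i\mathbb E[Z_i\mathbf 1_{B^c}]\le W.$$
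Since $\sum_iO_i\le1$, Lemma 5 applies with $H_i=Z_i$ and gives
$$\mathbb E\sum_iO_i\ \le\ \Pr[B]+\mathbb E\sum_iZ_i\ \le\ W+2\Pr[B]+\sqrt{\rho\,W\Pr[B]}.$$
Integrate, apply Cauchy–Schwarz to the last term, and use (3) and (4). The result is
$$\lambda\,\mathrm{OPT}\le U+2\mu P+\sqrt{\rho\mu UP}.$$

### 3.2 Effort games

In the effort games of [S12], a type specifies a budget and an ability for each project. A player splits her budget among the projects. Her weighted effort $y_{ij}$ on project $j$ is her effort times her ability, and we regard $(y_{ij})_j$ as her action.

Project $j$ has value $V_j(\sum_iy_{ij})$, shared in proportion to the $y_{ij}$. Here $V_j$ is continuous, concave and nondecreasing, with $V_j(0)=0$.

**Upper bound.** On the bounded range of feasible totals, write $V_j(y)=\int\min(y,c)\,d\nu_j(c)$ for a $\sigma$-finite measure $\nu_j$ on $(0,\infty)$. Take the pairs $(j,c)$ as resources. Let the deviation profile $y^*$ be optimal for $w$, and set
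$$x_{i,(j,c)}=\frac{y^*_{ij}}{\max(c,\sum_ky^*_{kj})},\qquad v_{i,(j,c)}=c,\qquad p_{(j,c)}(y)=\min\Big(c,\sum_ky_{kj}\Big).$$
Then $\sum_i\int xv\,d\nu=\mathrm{OPT}(w)$ and $P=U=\mathrm{SW}$.

Put $s=\sum_{k\ne i}y_{kj}$. Since $V_j(y)/y$ is nonincreasing, the deviator's share of project $j$ is at least
$$V_j(y^*_{ij}+s)-V_j(s)=\int\min\big(y_{ij}^*,(c-s)^+\big)\,d\nu_j(c)\ \ge\int x_{i,(j,c)}\,\big(c-p_{(j,c)}(y)\big)\,d\nu_j(c).$$
The last step uses $x\le1$, $xc\le y^*_{ij}$ and $0\le c-p\le(c-s)^+$. So the game is $(1,1)$-resource-smooth, and its PoA is at most $3+\sqrt\rho$.

**Lower bound.** We hide private resources among common ones, as in [BR11]. Take $k^2$ players with unit budgets and $k^2+k-1$ projects with $V_j(y)=\min(y,1)$. Uniformly at random, designate $k-1$ projects as common and assign each player a distinct private project from the rest. A player has ability $1$ on the common projects and on her private project, and $0$ elsewhere.

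Given her type, her private project is uniform among her $k$ useful projects. So under any strategy its expected value is at most $1/k$. Every strategy profile therefore has expected welfare at most $(k-1)+k$, whereas $\mathrm{OPT}\ge k^2$.

A mixed BNE exists by Glicksberg's theorem, since types are finite, action sets are compact and payoffs are continuous. Finally, $\rho\le n=k^2$. ∎

## 4. Proof of Theorem 3

Each bidder submits a nonnegative bid on each item, and each item goes to a highest bidder. Let $p_j$ be the highest bid on item $j$ in equilibrium, and let $P=\mathbb E\sum_jp_j$.

With first prices, $U+P=\mathrm{SW}$. With second prices, $U\le\mathrm{SW}$, and the only no-overbidding assumption we need is $P\le\mathrm{SW}$. It follows from both the strong and the weak conditions in [BR11, FFGL13]. The deviations in Section 4.1 never bid more on any set than its value, so it does not matter whether overbidding deviations are permitted.

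Fix an optimal allocation for each $t$, and let $v_i$ be bidder $i$'s valuation at type $t_i$. The XOS (fractionally subadditive) property gives numbers $V_{ij}(t)\ge0$, supported on her optimal bundle, such that
$$\sum_{j\in X}V_{ij}(t)\le v_i(X)\quad\text{for all }X,\qquad\sum_{i,j}V_{ij}(t)=\mathrm{OPT}(t).\tag{5}$$
For each $j$, at most one $V_{ij}(t)$ is nonzero.

The randomized bid of [S12] has density $1/(V_{ij}-b)$ on $[0,(1-1/e)V_{ij}]$ and earns at least $\sum_j((1-1/e)V_{ij}-p_j)^+$. So these auctions are resource-smooth, and Theorem 2 already gives $O(\sqrt\rho)$. To reach the cube root, we let a bidder hedge over many samples.

### 4.1 Upper bounds (a) and (b)

If $r=\rho$, set $I_i(t)=1$. Otherwise $r=m$, and we let $I_i(t)$ indicate that $V_{ij}(t)>0$ for some $j$. In this second case, $\sum_iI_i\le m$. In both cases put $\sigma_i=(t_i,I_i(t))$.

**The $L$-sample deviation.** Bidder $i$ draws $w^1,\dots,w^L$ independently from $D$, conditioned on $w_i=t_i$ and $I_i(w)=1$. She bids
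$$\beta_j=\frac1{2L}\sum_{\ell=1}^LV_{ij}(w^\ell).$$
If the conditioning event has probability zero, she bids zero. This rule depends only on $t_i$.

By (5), her bids on any set $X$ total at most $v_i(X)/2$. So in either format, if she wins $X$,
$$\text{her utility is at least }v_i(X)/2.\tag{6}$$

Fix an integer $L\ge1$. For an item $j$ and a level $z>0$, define
$$O_i=\mathbf 1\{V_{ij}(t)>z\},\qquad B=\{p_j>z/2\},\qquad G=\{p_j\le z/(2L)\},$$
$$Y_i=\mathbb E[O_i\mid\sigma_i],\qquad Z_i=\mathbb E[O_i\mathbf 1_G\mid\sigma_i]\le Y_i.$$
When $I_i(t)=0$, we have $Y_i=Z_i=0$. When $I_i(t)=1$, $Y_i$ is the probability that one sample has $V_{ij}(w)>z$. Thus, given the true types and the equilibrium bids, each sample independently has $V_{ij}(w)>z$ with probability at least $Y_i$.

Writing $\iint$ for $\sum_j\int_0^\infty dz$, we have
$$\iint\mathbb E\sum_iO_i=\mathrm{OPT},\qquad\iint\Pr[B]=2P,\qquad\iint\Pr[G^c]=2LP.\tag{7}$$

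**One sample, valued at the sampled profile.** In the one-sample deviation, bidder $i$ wins $j$ whenever $V_{ij}(w)>z$ and $B^c$ holds. By (6) and by (5) applied at $w$, her utility is at least $\frac12\iint\mathbf 1\{V_{ij}(w)>z\}\mathbf 1_{B^c}$. The equilibrium condition gives
$$\iint W\le2U,\qquad\text{where }W=\sum_i\mathbb E[Y_i\mathbf 1_{B^c}].\tag{8}$$

**Many samples, valued at the true profile.** In the $L$-sample deviation, she wins $j$ whenever $G$ holds and some sample has $V_{ij}(w^\ell)>z$. Such a sample exists with conditional probability at least
$$1-(1-Y_i)^L\ \ge\ \frac{LY_i}{1+LY_i}\ \ge\ \frac{LZ_i}{1+LZ_i}.$$
By (6) and by (5) applied at the true profile $t$, her utility is at least $\frac12\iint O_i\,\mathbf 1\{i\text{ wins }j\}$. Taking expectations and conditioning on $\sigma_i$ gives
$$\iint A\le2U,\qquad\text{where }A=\sum_i\mathbb E\Big[O_i\mathbf 1_G\frac{LZ_i}{1+LZ_i}\Big]=\sum_i\mathbb E\Big[\frac{LZ_i^2}{1+LZ_i}\Big].\tag{9}$$

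**Combining the two deviations.** Put $H_i=Z_i/(1+LZ_i)$. Then
$$\sum_i\mathbb EZ_i=A+\sum_i\mathbb EH_i,\qquad\sum_i\mathbb EH_i^2\le\frac AL,\qquad H_i\le Y_i.$$
Also $\mathbb E\sum_iH_i\le\mathbb E\sum_iO_i\le1$. If $r=\rho$, each $H_i$ is a function of $t_i$. Otherwise, at most $m=r$ of the $H_i$ are nonzero. So Lemma 5 applies, and
$$\mathbb E\sum_iO_i\ \le\ \Pr[G^c]+\sum_i\mathbb EZ_i\ \le\ \Pr[G^c]+A+W+\Pr[B]+\sqrt{rA\Pr[B]/L}.$$
Integrating, with (7)–(9) and Cauchy–Schwarz, gives
$$\mathrm{OPT}\ \le\ 4U+(2L+2)P+2\sqrt{rUP/L}.\tag{10}$$

Choose $L=\lceil r^{1/3}\rceil$, so that $L\le r^{1/3}+1$ and $\sqrt{r/L}\le r^{1/3}$.

With first prices, $U+P=\mathrm{SW}$ and $2\sqrt{UP}\le\mathrm{SW}$. Since $2L+2\ge4$, (10) gives
$$\mathrm{OPT}\le\big(2L+2+\sqrt{r/L}\big)\,\mathrm{SW}\le(4+3r^{1/3})\,\mathrm{SW}.$$
With second prices, $U,P\le\mathrm{SW}$, and (10) gives
$$\mathrm{OPT}\le\big(2L+6+2\sqrt{r/L}\big)\,\mathrm{SW}\le(8+4r^{1/3})\,\mathrm{SW}.\qquad∎$$

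*Remark.* For $\beta$-fractionally subadditive valuations, (5) holds with $\sum_{i,j}V_{ij}(t)\ge\mathrm{OPT}(t)/\beta$, so both bounds hold after multiplication by $\beta$. Subadditive valuations have $\beta=O(\log m)$ [BR11], which gives PoA $O(r^{1/3}\log m)$.

### 4.2 The lower bound (c)

The construction refines those of [BR11, FFGL13]. From them it takes private items hidden among common ones, pairs of price-setting bidders, and a rare state that punishes bidding on many items. Here a whole group is in that state at once and shares one pool of items without collisions. This keeps the number of items linear in the number of bidders.

**The instance.** Put $\delta=1/q$ and $k=q^2$. There are $q^3$ *main bidders*, divided into $q$ groups of size $k$, and two *price setters*. Ties are broken by a fixed order with the price setters last. The $q^3+k-1$ items are numbered.

Nature picks one *lucky* group uniformly at random. It then assigns the items uniformly at random to the following roles:

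- a pool of $k$ items;
- a common set $C$ of $k-1$ items;
- one private item $\pi_i$ for each of the $q^3-k$ unlucky main bidders.

Let $S_i$ be the pool if $i$ is lucky, and $C\cup\{\pi_i\}$ otherwise. Main bidder $i$ has value $1$ for every set meeting $S_i$, and value $0$ for other sets. Her type is $S_i$. The *home* of the $c$-th bidder in a group is the $c$-th smallest item of her set. In particular, the lucky bidders have distinct homes, and these cover the pool.

Both price setters are additive, with the same item values $z_j$:

| Item | $z_j$ |
|---|---|
| common item | $1$ |
| private item that is its bidder's home | $1$ |
| any other private item | $2\delta$ |
| pool item | $\delta$ for first price, $0$ for second price |

Whether or not $i$ is lucky, $S_i$ is a uniformly random $k$-set. So, given her type, she is lucky with probability $\delta$. Given also that she is unlucky, $\pi_i$ is uniform in $S_i$.

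**The equilibrium.** The price setters bid $z_j$ on each item $j$. Each main bidder bids $\delta$ on her home and $0$ elsewhere. Nobody bids more on any set than its value.

A price setter earns $0$. She cannot do better, because winning $j$ always costs her at least $z_j$.

A main bidder wins her home when lucky and nothing otherwise. Her interim utility is $\delta(1-\delta)$ with first prices and $\delta$ with second prices.

Consider any deviation by a main bidder. Let $\ell$ be the number of non-home items of $S_i$ on which she bids at least $2\delta$.

If she is unlucky, every item of $S_i$ costs at least $1$, except a private item that is not her home. So she can profit only if $\pi_i$ is one of these $\ell$ items. Her conditional expected utility is therefore at most $\ell/k=\ell\delta^2$.

If $\ell=0$, she gains nothing when unlucky. When lucky she earns at most $1-\delta$ with first prices and at most $1$ with second prices. So the deviation is not profitable.

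If $\ell\ge1$, then when lucky she wins all $\ell$ items, because the highest competing bid on each is $\delta$. Her interim utility is then at most
$$\delta(1-2\ell\delta)+\ell\delta^2\le\delta(1-\delta)\quad\text{with first prices},$$
$$\delta(1-\ell\delta)+\ell\delta^2=\delta\quad\text{with second prices}.$$
So the profile is a BNE.

**Welfare.** A private item is its bidder's home with probability $1/k$. Hence
$$\mathrm{SW}\le k+(k-1)+(q^3-k)(2\delta+1/k)\le4q^2.$$
Giving the lucky bidders their homes and the unlucky bidders their private items yields welfare $q^3$. Thus $\mathrm{OPT}/\mathrm{SW}\ge q/4$. ∎

### 4.3 Pairwise independence (d)

Fix a BNE with bids $b_{kj}$. Bidders randomize privately, so their bid vectors are pairwise independent, and $b_k$ is independent of $t_i$ for $k\ne i$. Define
$$\Lambda_j(x)=\sum_k\Pr[b_{kj}>x],\qquad\theta_j(x)=(1-\Lambda_j(x))^+,\qquad g_j(v)=\sup_{0\le x\le v}(v-x)\,\theta_j(x).$$

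**Utility.** By the union bound, any bid above $x$ wins item $j$ with probability at least $\theta_j(x)$, even conditionally on $t_i$.

Fix a profile $t$. On each item with $V_{ij}(t)>0$, type $t_i$ may bid just above any chosen $x_j<V_{ij}(t)$, and she may bid zero elsewhere. By (5), optimizing over the $x_j$ shows that her interim equilibrium utility satisfies
$$U_i(t_i)\ge\sum_jg_j(V_{ij}(t)).\tag{11}$$

**Revenue.** If $\Lambda=\Lambda_j(x)\le1$, Bonferroni's inequality and pairwise independence give $\Pr[p_j>x]\ge\Lambda-\Lambda^2/2$.

If $\Lambda>1$, the number of bids above $x$ has mean $\Lambda$ and second moment at most $\Lambda+\Lambda^2$. So $\Pr[p_j>x]\ge\Lambda/(1+\Lambda)\ge1/2$.

In both cases,
$$\Pr[p_j>x]\ge\tfrac12\big(1-\theta_j(x)^2\big).$$
Let $v>0$ and $g=g_j(v)\in[0,v]$. Since $\theta_j(x)\le g/(v-x)$ for $x<v$,
$$\mathbb Ep_j\ \ge\ \frac12\int_0^{v-g}\Big(1-\frac{g^2}{(v-x)^2}\Big)dx=\frac{(v-g)^2}{2v}\ \ge\ \frac v2-g.$$

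Apply this with $v=V_{ij}(t)$ for each nonzero $V_{ij}(t)$. Each item occurs at most once, so (11) gives $\sum_iU_i(t_i)+P\ge\mathrm{OPT}(t)/2$. Taking expectations yields $\mathrm{SW}=U+P\ge\mathrm{OPT}/2$. ∎

I do not know whether the constant $2$ in (d) is tight. The true value lies in $[e/(e-1),\,2]$.
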